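\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\eps}{\epsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\title{Alternating Arm Exponents for the Critical Planar Ising Model\\ without Quasi-Multiplicativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wu's formulae for the alternating arm exponents of the critical Ising model: the six boundary families and the interior family. One explicit martingale gives both the upper and the lower bound directly on the lattice. The proof needs no arm exponents of SLE, no arm separation and no quasi-multiplicativity.

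\noindent\textbf{Keywords:} critical Ising model, arm exponents, multiple SLE, martingale.
\end{abstract}

\section{Introduction}

The Ising model puts a spin $\sigma_x\in\{\ominus,\oplus\}=\{-1,+1\}$ on each face of a finite piece of the square lattice, and gives a configuration the weight
\[\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y\Big).\]
We fix the critical value $\beta=\frac12\log(1+\sqrt2)$, at which interfaces converge to $\SLE_3$ \cite{CDCHKS}.

Let $\Lambda_N=[-N,N]^2$ and $\Lambda_N^+=[-N,N]\times[0,N]$. An \emph{arm} is a nearest-neighbour path of equal spins that crosses $\Lambda_N\setminus\Lambda_n$, or $\Lambda^+_N\setminus\Lambda^+_n$ in the boundary case. A pattern of colours has \emph{exponent} $\xi$ if disjoint arms with these colours, in clockwise order, exist with probability $N^{-\xi+o(1)}$ as $N\to\infty$. Here $n$ is any fixed integer that leaves room for the arms, and the estimate is uniform over domains containing $\Lambda_{2N}$ and over their boundary conditions. In the boundary case the domain lies in the upper half-plane and contains $\Lambda^+_{2N}$. The boundary condition $(ab)$ then means $a$ on $[-2N,0]$, $b$ on $[0,2N]$, and anything elsewhere.

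Wu \cite{Wu} computed these exponents along the route of Smirnov and Werner \cite{SmW}. One first finds the arm exponents of $\SLE$, by induction on the number of arms, and then carries them to the lattice by arm separation and quasi-multiplicativity. We prove the same two theorems without either stage.

\begin{theorem}\label{thm:boundary}
For $j\ge1$, the alternating boundary arm exponents of the critical Ising model are as follows.
\begin{itemize}
\item Boundary condition $(\oplus\oplus)$, $2j-1$ arms $(\ominus\oplus\cdots\ominus)$: $\alpha^+_{2j-1}=j(4j+1)/3$.
\item Boundary condition $(\ominus\oplus)$, $2j$ arms $(\oplus\ominus\cdots\ominus)$: $\alpha^+_{2j}=j(4j+5)/3$.
\item Boundary condition $(\ominus\free)$, $2j-1$ arms $(\oplus\ominus\cdots\oplus)$: $\beta^+_{2j-1}=2j(2j-1)/3$.
\item Boundary condition $(\ominus\free)$, $2j$ arms $(\oplus\ominus\cdots\ominus)$: $\beta^+_{2j}=2j(2j+1)/3$.
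\item Boundary condition $(\free\free)$, $2j-1$ arms $(\ominus\oplus\cdots\ominus)$: $\gamma^+_{2j-1}=(2j-1)(4j-3)/6$.
\item Boundary condition $(\free\free)$, $2j$ arms $(\ominus\oplus\cdots\oplus)$: $\gamma^+_{2j}=j(4j-1)/3$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:interior}
For $j\ge1$, the exponent of $2j$ alternating interior arms is $\alpha_{2j}=(16j^2-1)/24$.
\end{theorem}

\begin{remark}
The idea is the following. Explore all the interfaces towards the origin. Let $r$ be the distance reached, and let $U=r^{-\xi}$ while they all survive and $U=0$ afterwards. An explicit function $M$ of the unexplored domain is almost a martingale. It is of order $U$ unless two interfaces are about to meet, and in that case the exploration is likely to die. Hence, for large $C$,
\[CM+U\ \text{is almost a supermartingale},\qquad CM-U\ \text{is almost a submartingale}.\]
The first gives the upper bound and the second gives the lower bound.
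\end{remark}

\noindent\textbf{Relation to previous works.}
The theorems are due to Wu \cite{Wu}; see Wu and Zhan \cite{WZ} for the exponents $\alpha^+$. For quasi-multiplicativity, \cite{Wu} refers to the FK-Ising argument of \cite{CDH}, and a general arm separation theorem has since appeared in \cite{GMM}. Wu's paper also has results on $\SLE_\kappa(\rho)$, which we do not reprove.

Ratios of multiple SLE partition functions are well-known martingales \cite{BBK}. Peltola and Wu \cite{PW} and Liu \cite{Liu} used them for Ising crossing probabilities. Our numerator is of the type used for multi-sided radial SLE \cite{HL}. The closest work is that of Feng, Wu and Yang \cite{FWY}, who obtain the interior exponent, with sharp asymptotics, for multiple interfaces in the scaling limit. The reflection of an interface off a free boundary was analysed in \cite{BDH}, and Lyapunov functions are a standard tool for killed Markov chains. The contribution here is the pair $CM\pm U$, which turns convergence at one scale into an estimate across all scales.

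Besides classical tools, we use four published results: a martingale from \cite{ScW}, the crossing estimates of \cite{CDH}, a correlation inequality from \cite{DSS}, and Izyurov's theorem \cite{Iz15} on the initial segment of one interface. The last replaces the two convergence theorems used in \cite{Wu}.

\smallbreak
\noindent\textbf{Outline.}
Section \ref{sec:sle} defines the martingale and Section \ref{sec:ising} the exploration. Section \ref{sec:round} studies one round of the exploration, and Section \ref{sec:proofs} deduces both theorems. Two algebraic identities are checked in the appendix.

\section{Preliminaries on SLE}\label{sec:sle}

\noindent\textbf{Notations.} We write $f\lesssim g$ if $f/g$ is bounded above, and $f\asymp g$ if also $g\lesssim f$. The constants may depend on the number of marked points and on parameters declared to be fixed. The upper half-plane is $\HH$, the unit disc is $\DD$, and $B(0,r)$ is the disc of radius $r$ about $0$.

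\subsection{The partition function}

Consider a boundary condition on $\HH$ or $\DD$ made of arcs of $\oplus$ and $\ominus$ and at most one free arc. Its \emph{marked points} $u$ are the sign changes $s_1,\dots,s_l$, with weight $h_u=1/2$, and the ends $y,y'$ of the free arc, with weight $h_u=1/16$. Define $Z>0$ by
\begin{equation}\label{eq:Z}
Z^2=|y-y'|^{-1/4}\sum_{\pi}\ \prod_{\{i,j\}\in\pi}\frac1{|s_i-s_j|^2}\prod_{i\text{ unmatched}}\frac{|y-y'|}{2|s_i-y||s_i-y'|},
\end{equation}
where $\pi$ runs over the partial matchings of $\{1,\dots,l\}$. If there is no free arc, drop the prefactor and keep only perfect matchings. The function $Z$ is M\"obius covariant with weights $h_u$. In $\HH$ we put $y'$ at $\infty$ and delete the factors that contain it.

\begin{lemma}\label{lem:Z}
Up to a constant, $Z$ is the Pfaffian partition function of the Ising model. In $\HH$, for every sign change $s$,
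\begin{equation}\label{eq:BPZ}
\frac32\partial_s^2Z+\sum_{u\ne s}\Big(\frac2{u-s}\partial_uZ-\frac{2h_u}{(u-s)^2}Z\Big)=0.
\end{equation}
\end{lemma}

The proof is in the appendix. Grow a Loewner chain $(g_t)$ from $s$, with the other marked points following the flow and with driving function
\begin{equation}\label{eq:SDE}
dW_t=\sqrt3\,dB_t+3\,\partial_s\log Z\,dt.
\end{equation}
By \eqref{eq:BPZ}, this is $\SLE_3$ weighted by the local martingale $Z\prod_{u\neq s} g_t'(u)^{h_u}$.

\subsection{The martingale}

Let $D$ be a simply connected domain with such a boundary condition. The \emph{target} $0$ is either an interior point or a point on a straight part of the boundary. In the second case, $h_0$ is its weight, with $h_0=0$ if it is not marked.

Put $h(\rho)=\rho(\rho+1)/12$. Give each marked point $u\ne0$ a \emph{charge} $\rho_u$ with $h(\rho_u)=h_u$: this is $2$ at a sign change, and $1/2$ or $-3/2$ at an end of the free arc. We may also give one unmarked boundary point $b$ the charge $-1$, since $h(-1)=0$. Let $S$ be the sum of these charges, and set
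\begin{equation}\label{eq:xi}
\xi=\frac{S^2-1}{24}\quad\text{(interior target)},\qquad \xi=\frac{S(S+1)}{12}-h_0\quad\text{(boundary target)}.
\end{equation}
A boundary target receives the charge $-1-S$. Take a conformal map $\varphi:D\to\DD$, with $\varphi(0)=0$ if the target is interior, and define
\begin{equation}\label{eq:M}
M(D)=|\varphi'(0)|^{\xi}\,\frac{\Phi}{Z},\qquad \Phi=\prod_{\{u,v\}}|\varphi(u)-\varphi(v)|^{\rho_u\rho_v/6}.
\end{equation}
The product is over pairs of charged boundary points, and $Z$ is evaluated in $\DD$.

\begin{lemma}\label{lem:mart}
$M$ does not depend on the choice of $\varphi$. It is a local martingale when the curve \eqref{eq:SDE} is grown from any sign change other than $0$.
\end{lemma}

\begin{proof}
For a boundary target the total charge is $-1$, so $\Phi$ is M\"obius covariant with weights $h(\rho_u)$. These cancel the weights of $Z$, except that $h(-1-S)-h_0=\xi$ is left at the target. For an interior target, $\varphi$ is unique up to rotation.

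Now pass to $\HH$. For a boundary target, \cite[Theorem 6]{ScW} says that $\Phi\prod_{u\ne s}g_t'(u)^{h(\rho_u)}$ is a local martingale for $\SLE_3$. For an interior target with image $z$, the change of coordinates multiplies this expression by
\[|g_t'(z)|^{\xi}\,(\operatorname{Im}g_t(z))^{(1+S)^2/24}\prod_u|g_t(u)-g_t(z)|^{-(1+S)\rho_u/6}.\]
The result is the local martingale of the same theorem with an interior force point of charge $-1-S$. In both cases $M$ is a constant times the ratio of this local martingale to the one that defines \eqref{eq:SDE}. Girsanov's theorem finishes the proof.
\end{proof}

\section{Ising Model}\label{sec:ising}

\subsection{Definitions and Properties}

A \emph{$\star$-path} is a path of faces in which diagonal steps are allowed. A \emph{rectangle} is a simply connected union of faces whose boundary is divided into two \emph{ends} and two \emph{sides}. Its \emph{length} is the extremal distance between the ends, and a \emph{crossing} joins the ends. A square annulus has two ends and no sides.

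\begin{proposition}[RSW]\label{prop:rsw}
There is a function $q:(0,\infty)\to(0,1)$, with $q(L)\to0$ as $L\to\infty$, such that the following holds. In a rectangle or square annulus of length at least $L$, with $\oplus$ or free conditions on the sides and any conditions on the ends, a $\ominus$ $\star$-crossing has probability at most $q(L)$.
\end{proposition}

For rectangles this is \cite[Corollary 1.7]{CDH} together with monotonicity in the boundary conditions. For annuli it follows from \cite[Theorem 1.1]{CDH} and the Edwards--Sokal coupling. The decay of $q$ comes from cutting into shorter pieces. We need two standard consequences.

\begin{lemma}\label{lem:cross}
Let $Q$ be a rectangle of length at least $L$, with any boundary conditions. Colour the free edges of its sides in any way, without changing the measure, and allow crossings to run along the sides. The probability of $2K+1$ mutually non-crossing $\star$-crossings of alternating colours is at most $2q(L)^K$.
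\end{lemma}

\begin{proof}
Suppose that the outer two are $\oplus$. Reveal the leftmost and the rightmost $\oplus$ $\star$-crossings. The rectangle between them has length at least $L$ and its sides are $\oplus$ or free. So it has a $\ominus$ $\star$-crossing with probability at most $q(L)$. If it does, reveal the leftmost one, then the first $\oplus$ $\star$-crossing to the right of that, and repeat.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $Q$ be a square annulus, or a rectangle with its sides on the boundary, that has length at least $L$ and cuts a domain into two parts. Changing the spins or boundary conditions in one part changes the probability of any event in the other part by a factor of at most $\big(\frac{1+q(L)}{1-q(L)}\big)^4$.
\end{lemma}

\begin{proof}
Let $z(\tau,\sigma)$ be the partition function of $Q$ with spins $\tau$ and $\sigma$ along its ends. By the FKG inequality, $z(\tau',\sigma)/z(\tau,\sigma)$ increases with $\sigma$ when $\tau'\ge\tau$. Hence
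\[1\le\frac{z(\tau,\sigma)z(\ominus,\ominus)}{z(\tau,\ominus)z(\ominus,\sigma)}\le\frac{z(\oplus,\oplus)z(\ominus,\ominus)}{z(\oplus,\ominus)z(\ominus,\oplus)}=:e^{4J},\]
and probabilities change by a factor of at most $e^{8J}$. To bound $J$, merge each end into one spin, and add fields at these two spins that make both means zero. Their covariance is then $\tanh J$. Ding, Song and Sun \cite{DSS} proved that in a finite ferromagnetic Ising model with arbitrary real fields, the covariance of two spins is at most their correlation at zero field. The conditions on the sides act as fields, so $\tanh J$ is at most the correlation with free sides. By the Edwards--Sokal coupling, this is at most the probability of a $\ominus$ crossing given $\ominus$ ends. Thus $\tanh J\le q(L)$.
\end{proof}

\begin{theorem}[Izyurov {\cite[Theorem 3.1]{Iz15}}]\label{thm:iz}
Consider simply connected lattice domains with mesh tending to $0$, with $l$ sign changes and at most one free arc. Suppose that they converge in the Carath\'eodory sense, with their marked points, to a domain with distinct marked prime ends. Map them to $\HH$ by converging conformal maps. Then the driving function of the interface from a sign change $s$ converges in law to \eqref{eq:SDE}, up to the hitting time of any crosscut that separates $s$ from the other marked points and from $\infty$.
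\end{theorem}

No regularity of the boundary is needed, and the turning rule at ambiguous corners does not matter. The Pfaffian form of the drift is given in \cite{Iz17} without a free arc, and in \cite[(3.6)--(3.8)]{FWY} and \cite{Liu} with one.

\subsection{The exploration}\label{sec:expl}

Fix one of the five settings: the interior one, or one of the four boundary conditions. A \emph{state} is a simply connected union of faces $D$ with a boundary condition. In the interior setting, $0\in D$. In the boundary settings, $D\subset\HH$ and $\partial D$ contains a maximal real interval around $0$, the \emph{floor}, which carries the prescribed condition. All boundary edges off the floor are coloured $\oplus$ or $\ominus$. The \emph{radius} $r=r(D)$ is the distance from $0$ to these edges.

In the $(\free\free)$ setting we \emph{paint} the left half of the floor $\oplus$. The paint is used only to define interfaces and does not affect the measure. The \emph{tips} $x_1,\dots,x_m$ are the points other than $0$ where the colour changes, listed clockwise (starting from the floor, if there is one). If there is a free arc, $y'$ is the right end of the floor. The other end $y$ is $0$ for $(\ominus\free)$. For $(\free\free)$ it is the left end of the floor, and $x_1=y$ is possible.

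A \emph{step} at a tip takes the boundary edge that follows the tip clockwise, reveals the face of $D$ along that edge, removes this face, and keeps the component at $0$. By the domain Markov property, the remaining spins form the Ising model in the new state. A step replaces a boundary arc that touches both colours by an arc of one colour, so the number of tips never increases. Steps at one tip trace an interface, and every tip of a later state is the end of an interface issued from a tip of $D$. These interfaces do not cross, and each has $\star$-paths of opposite colours on its two sides, the painted floor being allowed in these paths.

A \emph{sweep} to radius $\varrho$ makes steps whose faces avoid $B(0,\varrho)$ until none is available. Afterwards all tips are within $\varrho+2$ of $0$.

The \emph{chart} of $D$ is a conformal map $\varphi:D\to\DD$ that sends $0$ to $0$ in the interior setting, and $ir/2$ to $0$ otherwise. Distances between boundary points are always measured in the chart. Let
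\[d(D)=\text{the least distance between two of the points }x_1,\dots,x_m,y',\]
where $y'$ is omitted if there is no free arc. Koebe's theorem, after reflection in the floor, gives three facts: $|\varphi'(0)|\asymp1/r$; each half of the floor has length $\gtrsim1$ in the chart; and the image of $D\cap B(0,2r/3)$ is at distance $\gtrsim1$ from the boundary off the floor. By Beurling's estimate, the images of faces have diameter $O(r^{-1/2})$. So for large $r$, any fixed shape drawn in the chart can be replaced by a lattice shape.

Give $y'$ the charge $1/2$, and in the $(\free\free)$ setting give $y$ the charge $-3/2$. For a state with $m$ tips, this defines $M$ and an exponent $\xi_m$, which increases with $m$. A pattern of $k$ arms corresponds to the number of tips in the table, and \eqref{eq:xi} gives exactly the values in Theorems \ref{thm:boundary} and \ref{thm:interior}.
\[
\begin{array}{l|c|c|c|c}
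\text{setting}&m&S&h_0&\xi_m\\\hline
\text{interior}&k&2m&&(4k^2-1)/24\\
(\oplus\oplus)&k+1&2m&0&(k+1)(2k+3)/6\\
(\ominus\oplus)&k+1&2m&1/2&k(2k+5)/6\\
(\ominus\free)&k&2m+1/2&1/16&k(k+1)/3\\
(\free\free)&k&2m-1&0&k(2k-1)/6
\end{array}
\]
Put $U(D)=r(D)^{-\xi_m}$.

\begin{lemma}\label{lem:bounds}
We have $M\lesssim d^{1/6}U$. For fixed $\delta>0$, on states with $d\ge\delta$, we have $M\asymp U$, and $\Phi/Z$ is a smooth function of the marked points. It extends smoothly to $x_1=y$, which defines $M$ there.
\end{lemma}

\begin{proof}
The factors of $\Phi$ that involve the target are $\asymp1$. Outside the $(\free\free)$ setting, every term of \eqref{eq:Z} is $\gtrsim1$. The other factors of $\Phi$ are powers, with exponents at least $1/6$, of the distances that define $d$. In the $(\free\free)$ setting, $|x_j-y'|\lesssim|y-y'|$ because the floor has length $\gtrsim1$. The empty matching therefore gives
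\[Z\gtrsim|y-y'|^{-1/8}\prod_j|x_j-y|^{-1/2},\]
which cancels the negative powers in $\Phi$. Finally, when $d\ge\delta$, only the distance $|x_1-y|$ can be small. Both $|x_1-y|Z^2$ and $|x_1-y|^{1/2}\Phi$ are smooth and positive up to $x_1=y$.
\end{proof}

\begin{lemma}\label{lem:apriori}
(i) There is a function $p(\delta)$, tending to $0$ with $\delta$, such that the following holds when $d(D)\le\delta$ and $r$ is large in terms of $\delta$. If steps are made until all tips are in $B(0,2r/3)$, the probability that no tip is lost is at most $p(\delta)$.

(ii) For every $\eps>0$ there is $m_*$ such that, from any state with $r$ large, a sweep to radius $r/2$ leaves more than $m_*$ tips with probability at most $\eps$.
\end{lemma}

\begin{proof}
(i) Take two points that realise $d(D)$, and the half-annulus around them in the chart with radii $2\delta$ and a small constant. Its length is $\gtrsim\log(1/\delta)$. If both points are tips and no tip is lost, two interfaces cross it, which gives three alternating $\star$-crossings. If one point is $y'$, then one interface crosses it and one side is free, and we colour that side to supply the third crossing. Apply Lemma \ref{lem:cross}.

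(ii) The interfaces of the remaining tips cross $\Lambda_{0.7r}\setminus\Lambda_{0.55r}$. At least a quarter of them cross the same one of four fixed rectangles the short way. Apply Lemma \ref{lem:cross} with $K$ large.
\end{proof}

\section{One Round of the Exploration}\label{sec:round}

\subsection{Definitions and Statements}

Fix $m$, and let $D$ be a state with $m$ tips and radius $r$. A \emph{round} with parameter $\delta$ is the following procedure. For $i=1,\dots,m$ in turn, make steps at $x_i$ until the next face would meet $B(0,2^{-i}r)$. If $d<\delta$ at any time, including the start, \emph{interrupt} these moves and finish with a sweep to radius $2^{-m-1}r$.

Call the final state $D'$. Its radius is at least $2^{-m-1}r$ and its tips are in $B(0,2r/3)$. For large $r$, no tip can be lost before an interruption, because faces are small in the chart. In the next statement, $M(D')=U(D')=0$ if a tip is lost.

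\begin{proposition}\label{prop:round}
There is $C_0=C_0(m)$ such that for every $\eps>0$, every sufficiently small $\delta$, and every $r\ge r_0(m,\eps,\delta)$,
\begin{align}
\PP[\text{the round is interrupted and no tip is lost}]&\le\eps,\label{eq:int}\\
\big|\E[M(D')]-M(D)\big|&\le\eps\,U(D),\label{eq:EM}\\
\E[U(D')]&\le\tfrac14U(D)+C_0M(D).\label{eq:EU}
\end{align}
\end{proposition}

The sides of an interface are in general only $\star$-paths. The second proposition ensures that the lower bound produces nearest-neighbour arms. Let $k$ correspond to $m$ in the table, and consider rounds run from some initial state. For $i\le k$, a face is \emph{attached} to $x_i$ if it is joined to the initial arc following $x_i$ by a nearest-neighbour path of that arc's colour, all of whose faces were revealed at $x_i$. The boundary faces of that arc also count as attached.

A state is \emph{$\theta$-attached} if, for each $i\le k$, the arc following $x_i$ contains a point $b_i$ with two properties: it is at distance at least $\theta$ from $x_1,\dots,x_m,y'$, and all faces along the arc $(x_i,b_i)$ are attached to $x_i$.

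\begin{proposition}\label{prop:att}
Fix $\eps,\delta>0$. For every sufficiently small $\theta$ and every $r\ge r_0(m,\eps,\delta,\theta)$, a round from a $\theta$-attached state is, with probability at least $1-\eps$, interrupted or ends in a $\theta$-attached state.
\end{proposition}

\subsection{Estimates on the martingale}

Let $b$ be a point on the arc following one of $x_1,\dots,x_k$, and let $M^b$ be \eqref{eq:M} with the extra charge $-1$ at $b$. In this subsection we multiply each function of the form \eqref{eq:M} by $r^\xi$, where $\xi$ is its own exponent and $r$ is the initial radius.

\begin{lemma}\label{lem:approx}
Fix $m$ and $\delta$. Make steps at one tip of $D$ up to a stopping time $\tau$, before which $d\ge\delta$ and the radius is at least $r/3$. Then $\E[M(D_\tau)]=M(D)+o(1)$ as $r\to\infty$, uniformly in $D$ and $\tau$. The same holds for $M^b$ if, before $\tau$, the point $b$ is at distance at least $\delta$ from $x_1,\dots,x_m,y'$.
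\end{lemma}

\begin{proof}
The proof is the same for $M$ and $M^b$.

\emph{Settings other than $(\free\free)$.} Take $h\ll\delta$ and cut the exploration into pieces. At the start of a piece, map the state to $\HH$ with the tip at the origin, by composing the chart with a M\"obius map from a fixed compact family. The piece ends when the Loewner time reaches $h^2$ or $|W|$ reaches $h$. Its hull has diameter $O(h)$, so $M$ varies by $O(h)$ during the piece.

Any sequence of such states with $r\to\infty$, rescaled by $1/r$, has a subsequence that satisfies the hypothesis of Theorem \ref{thm:iz}. With Lemma \ref{lem:mart}, this gives two properties, uniformly in the state:
\begin{itemize}
\item[(a)] the mean increment of $M$ over a piece is $o(1)$;
\item[(b)] with probability $\gtrsim1$, the piece lasts for the full time $h^2$.
\end{itemize}
A piece of full duration lowers the logarithm of the conformal radius at $ir/6$ by an amount $\gtrsim h^2$. The total decrease is $O(1)$, so the expected number of pieces is $O(h^{-2})$. Completing the piece that contains $\tau$ and summing (a), we get an error $O(h)+o(1)$. Now let $h\to0$.

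\emph{The setting $(\free\free)$, tips other than $x_1$.} Put $X=|x_1-y|$. Theorem \ref{thm:iz} applies when $X$ is bounded below. If $X<\eps$, change the boundary condition to $\oplus$ on the floor edges within distance $\eps$ of $y$. By Lemmas \ref{lem:mix} and \ref{lem:bounds}, this changes the law of the piece and the values of $M$ by amounts that tend to $0$ with $\eps$. So (a) and (b) hold uniformly in $X\ge0$, and we conclude as before.

\emph{The setting $(\free\free)$, the tip $x_1$.} Take $\eps\ll\delta$ and a small constant $a$. When $X\ge a\eps$, use a piece as above with $h\ll a\eps$. When $X<a\eps$, use instead a \emph{bounce}: make steps until the tip leaves the $\eps$-neighbourhood of $y$ in the chart. By Lemma \ref{lem:bounds}, $M$ varies by $O(\eps)$ during a bounce.

We claim that a bounce ends with $X\ge c\eps$ with probability at least $c$, where $c$ does not depend on $a$ or $\eps$. Draw in the chart an arch of fixed shape and size $\asymp\eps$. One foot is on the floor at distance between $\eps/4$ and $\eps/2$ from $y$, and the other is on the floor at distance between $2\eps$ and $3\eps$. The arch leaves the neighbourhood at distance $\gtrsim\eps$ from the boundary. By Proposition \ref{prop:rsw}, a $\oplus$ path joins the two feet inside the arch with probability $\gtrsim1$. The interface cannot cross this path, so it leaves the neighbourhood at distance $\gtrsim\eps$ from the floor. With probability $\gtrsim\eps$, a Brownian motion from the centre of the chart approaches the tip from outside the neighbourhood and winds around it, entering on the side of the floor. It then hits the $\oplus$ side of the interface. So this side has harmonic measure $\gtrsim\eps$, which proves the claim.

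Let $\widetilde M$ be \eqref{eq:M} with charge $1/2$ at $y$ in place of $-3/2$. Then $\widetilde M\asymp X^{2/3}$. If $a$ is small, the claim shows that a bounce raises $\widetilde M$ by $\gtrsim\eps^{2/3}$ on average. The other pieces satisfy (a) for $\widetilde M$, and their expected number is still $O(h^{-2})$. Since $\widetilde M$ is bounded, the expected number of bounces is $O(\eps^{-2/3})$. The total error for $M$ is therefore $O(\eps^{1/3})+O(h)+o(1)$. Let $h\to0$ and then $\eps\to0$.
\end{proof}

\begin{remark}
The rescaled states above may have an unbounded limit. This case of Theorem \ref{thm:iz} reduces to the bounded one. Let $D^R$ be the component of $D\cap B(0,Rr)$ at the target. By Beurling's estimate, the parts of $D$ beyond $D^R$ are uniformly small in the chart when $R$ is large, so each has at most one marked point. Explore any interface that starts in such a part until it reaches $D^R$. Each remaining part is then bounded by one colour and possibly by free floor. By monotonicity and Proposition \ref{prop:rsw} for the annulus or half-annulus between scales $Rr$ and $R^2r$, with probability tending to $1$ as $R\to\infty$, all these parts are sealed off there by paths of their own colour. No interface crosses such a path. Conditioning on the outermost ones leaves a domain of diameter $O(R^2r)$, and changes the chart by an amount that tends to $0$ as $R\to\infty$.
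\end{remark}

\begin{lemma}\label{lem:b}
Fix $m$ and $\eps,\delta,\theta>0$. There is $\theta'>0$ such that the following holds for large $r$. Suppose that, at a stopping time of a round, $b$ is at distance at least $\theta$ from $x_1,\dots,x_m,y'$. With probability at least $1-\eps$, it stays on the boundary, at distance at least $\theta'$ from these points, until the round is completed or interrupted.
\end{lemma}

\begin{proof}
While $d\ge\delta$ we have
\[M^b\asymp|b-y'|^{-1/12}\,|b-y|^{1/4}\prod_j|b-x_j|^{-1/3}.\]
The first factor appears only if there is a free arc. The second appears only in the $(\free\free)$ setting, where $|b-y|\gtrsim|b-x_1|$. So $M^b$ is bounded initially, and it is $\gtrsim\theta'^{-1/12}$ when the distance first falls below $\theta'$. The point $b$ cannot leave the boundary earlier, as faces are small in the chart. By Lemma \ref{lem:approx} and Markov's inequality, this time is reached with probability $\lesssim\theta'^{1/12}+o(1)$.
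\end{proof}

\subsection{Proofs of Propositions \ref{prop:round} and \ref{prop:att}}

\begin{proof}[Proof of Proposition \ref{prop:round}]
Lemma \ref{lem:apriori}(i), applied at the time of interruption, bounds the probability in \eqref{eq:int} by $p(\delta)$.

Let $D^\dagger$ be the state at completion or interruption. Applying Lemma \ref{lem:approx} to each of the $m$ moves gives $\E[M(D^\dagger)]=M(D)+o(U(D))$. Without interruption, $D'=D^\dagger$. With interruption, Lemma \ref{lem:bounds} gives $M(D^\dagger)\lesssim\delta^{1/6}U(D)$ and $M(D')\lesssim U(D)$, and $M(D')=0$ if a tip is lost. So the left side of \eqref{eq:EM} is $\lesssim(\delta^{1/6}+p(\delta)+o(1))U(D)$.

For \eqref{eq:EU}, put $K=2^{(m+1)\xi_m}$, so that $U(D')\le KU(D)$. Fix $\delta_1$ with $Kp(\delta_1)\le1/4$. If $d(D)\le\delta_1$, Lemma \ref{lem:apriori}(i) gives $\E[U(D')]\le U(D)/4$. Otherwise Lemma \ref{lem:bounds} gives $KU(D)\le C_0M(D)$, where $C_0$ depends only on $m$ and $\delta_1$.
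\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:att}]
As long as $b_i$ stays on the boundary, only steps at $x_i$ alter the arc $(x_i,b_i)$. A face that such a step adds to the arc is a nearest neighbour of the face behind the edge following $x_i$, which is attached. So the whole arc remains attached. By Lemma \ref{lem:b}, for large $r$, all the $b_i$ stay on the boundary with probability at least $1-\eps/2$.

It remains to choose new points $b_i$. Suppose that the move of $x_i$ ends without interruption, and put $\varrho=2^{-i}r$. Its interface has just reached $B(0,\varrho)$, and $B(0,2\varrho)$ contains no other boundary except the floor. The tip is at Euclidean distance $\gtrsim\varrho$ from the right half of the floor, with constants depending on $\delta$. Indeed, otherwise a short arc of $\partial B(0,\varrho)$ would cut off the boundary from $x_i$ to $x_{i+1}$ or $y'$, contradicting $d\ge\delta$.

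Hence, with probability $\gtrsim1$, a Brownian motion from the centre of the chart leaves $B(0,\varrho)$ just clockwise of the tip and winds around it inside $B(0,2\varrho)$. It then hits the clockwise side of the new piece of interface. This side, which is attached, thus has harmonic measure $\gtrsim1$. Choose the new $b_i$ on it, at distance at least $\theta_1(\delta)$ from $x_1,\dots,x_m,y'$. By Lemma \ref{lem:b}, there is $\theta'$ depending only on $m,\eps,\delta$ such that, with probability at least $1-\eps/2$, all the new points stay at distance at least $\theta'$ until completion or interruption. Any $\theta\le\theta'$ works.
\end{proof}

\section{Proofs of Theorems \ref{thm:boundary} and \ref{thm:interior}}\label{sec:proofs}

Fix a pattern of $k$ arms. Let $m_0$ be the corresponding number of tips, and put $\xi=\xi_{m_0}$. Fix $\eta\in(0,1/2)$. We prove both bounds up to a factor $N^{6\eta}$, with constants that may depend on $\eta$. In the boundary settings, read $\Lambda^+$ for $\Lambda$.

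\begin{proof}[Upper Bound]
Take $m_*\ge m_0$ from Lemma \ref{lem:apriori}(ii) with $\eps=2^{-\xi-1}$. Choose $C$ with $C_0(m)\le\eta C$ for $m_0\le m\le m_*$, and apply Proposition \ref{prop:round} with $\eps=1/(2C)$. For these $m$ and for $r\ge r_0$,
\begin{equation}\label{eq:super}
\E[(CM+U)(D')]\le(C+C_0)M(D)+\tfrac34U(D)\le(1+\eta)(CM+U)(D).
\end{equation}
To allow for the loss of tips, take a large constant $A$ and define, for a state with $m$ tips,
\[V=\begin{cases}0,&m<m_0,\\ A^m\,r^{\xi_m-\xi}(CM+U),&m_0\le m\le m_*,\\ A^{m_*+1}r^{-\xi},&m>m_*.\end{cases}\]
In the middle case, $A^mr^{-\xi}\le V\lesssim A^mr^{-\xi}$ with a constant independent of $A$.

From a state with $m_0\le m\le m_*$, perform a round. Since $\xi_m\ge\xi$ and the radius decreases, \eqref{eq:super} shows that outcomes with $m$ tips contribute at most $(1+\eta)V(D)$ to $\E[V(D')]$. Outcomes with fewer tips contribute $\lesssim V(D)/A$. From a state with $m>m_*$, sweep to radius $r/2$. Outcomes with more than $m_*$ tips contribute at most $V(D)/2$, and the others contribute $\lesssim V(D)/A$. So for large $A$, in all cases,
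\[\E[V(D')]\le(1+2\eta)V(D).\]

Condition on the spins outside $\Lambda_{N-1}$. This gives a state with $V\lesssim N^{-\xi}$. Iterate until $r<r_0$ or $m<m_0$, which takes at most $3\log N$ stages. We may take $r_0$ so large that all these states contain $\Lambda_n$.

If the arms exist, each of them enters the current state for the last time through a boundary edge of its own colour. Disjoint paths keep their order, so there are at least $m_0$ tips. On the arm event we therefore end with $V\ge r_0^{-\xi}$. By Markov's inequality, the arm event has probability
\[\lesssim(1+2\eta)^{3\log N}N^{-\xi}\le N^{-\xi+6\eta}.\qedhere\]
\end{proof}

\begin{proof}[Lower Bound]
By Lemma \ref{lem:mix}, we may work in $\Lambda_{2N}$ with any convenient colouring of the boundary off the floor. Choose one with $m_0$ equally spaced tips, such that the arcs following $x_1,\dots,x_k$ have the colours of the pattern. This state has $d\gtrsim1$ and is $\theta$-attached for small $\theta$. Choose $C$ so large that $C_0\le\eta C$ and that $CM\ge2U$ in this state.

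Call a round \emph{successful} if it is not interrupted and ends in a $\theta$-attached state. By \eqref{eq:int} and Proposition \ref{prop:att}, a round from a $\theta$-attached state fails without losing a tip with probability at most $2\eps$. Also $M(D')\lesssim U(D)$. So we can choose $\eps$, $\delta$, $\theta$ and $r_0$, in this order, such that \eqref{eq:EM} gives
\[\E[M(D');\text{success}]\ge M(D)-\frac{U(D)}{4C}\]
for every $\theta$-attached state with $r\ge r_0$. With \eqref{eq:EU}, we obtain
\[\E[(CM-U)(D');\text{success}]\ge(C-C_0)M(D)-\tfrac12U(D)\ge(1-\eta)(CM-U)(D).\]

Perform rounds until one fails or $r<r_0$. There are at most $3\log N$ of them. The quantity $CM-U$ is $\gtrsim N^{-\xi}$ at the start, and it is $\lesssim1$ at the end if no round fails. Hence all rounds succeed with probability
\[\gtrsim(1-\eta)^{3\log N}N^{-\xi}\ge N^{-\xi-6\eta}.\]
On this event, each of $x_1,\dots,x_k$ is adjacent to a face attached to it. The corresponding paths are disjoint, since they were revealed at different tips. They are nearest-neighbour arms with the required pattern, from $\partial\Lambda_{2N}$ to an $\ell^1$-ball about $0$ of radius $R=R(\eta)$.

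Finally, take $R$ large in terms of $k$ and $n$. Then $k$ disjoint paths that reach the ball can be prolonged disjointly through its layers, and by Menger's theorem all the way to $\Lambda_n$. Recolouring the faces of the ball accordingly costs a factor independent of $N$. So the arm event has probability $\gtrsim N^{-\xi-6\eta}$.
\end{proof}

Since $\eta$ is arbitrary, the table in Section \ref{sec:expl} gives both theorems.

\section{Appendix: Proof of Lemma \ref{lem:Z}}

The case without a free arc follows by letting $y\to-\infty$; its Pfaffian is $\Pf[1/(s_j-s_i)]$. So take $y=0$, $y'=\infty$ and $s_j=e^{2t_j}$. Let $\mathsf A$ be the antisymmetric matrix with entries $(s_j+s_i)/(s_j-s_i)=\coth(t_j-t_i)$. Put $P_l=\Pf\mathsf A$, where $\mathsf A$ is bordered by a column of ones if $l$ is odd. The partition function of \cite{FWY,Liu} is a constant times $P_l\prod_j(2s_j)^{-1/2}$.

\smallbreak
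\noindent\textbf{The formula \eqref{eq:Z}.}
Let $\mathsf J$ be the matrix of ones. The rank-one update formula gives $P_l^2=\det(\mathsf J-\mathsf A)$ for both parities of $l$. Divide row $i$ by $2s_i$. The resulting matrix has diagonal entries $1/(2s_i)$ and off-diagonal entries $1/(s_i-s_j)$. We expand its determinant over permutations, as in the classical computation for the Calogero--Moser Lax matrix. Inserting a point $w$ between consecutive points $u,v$ of a cycle multiplies its weight by $\frac1{u-w}-\frac1{v-w}$, and these factors sum to zero around the cycle. So cycles of length at least three cancel. Fixed points and transpositions give \eqref{eq:Z}.

\smallbreak
\noindent\textbf{The equation \eqref{eq:BPZ}.}
By symmetry take $s=s_1$. In the variables $t_j$, using translation invariance, the equation becomes $\mathcal DP_l=0$, where
\[\mathcal D=\frac32\partial_1^2+\sum_{j\ge2}\Big(2\coth(t_j-t_1)\,\partial_j-\frac1{\sinh^2(t_j-t_1)}\Big).\]
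This is clear for $l=1$, and a direct computation for $l=2$. For $l\ge3$ we use induction, viewing $\mathcal DP_l$ as a rational function of $s_2$.
\begin{itemize}
\item As $s_2\to0$ or $s_2\to\infty$, it tends to $\pm\mathcal DP_{l-1}=0$.
\item Near $s_2=s_j$ with $j\ge3$, we have $P_l=\pm\coth(t_j-t_2)P_{l-2}+\text{regular terms}$. The terms of $\mathcal D$ with indices $2$ and $j$ send $\coth(t_j-t_2)$ to a regular function. The others give $\pm\coth(t_j-t_2)\mathcal DP_{l-2}=0$. So there is no pole.
\item Near $s_2=s_1$, we have $P_l=\coth(t_2-t_1)P_{l-2}+O(t_2-t_1)$, by antisymmetry. By the case $l=2$, the pole of $\mathcal DP_l$ is at most simple.
\end{itemize}
A rational function with two zeros and at most one simple pole vanishes identically. \qed

\begin{thebibliography}{99}

\bibitem{BBK} M. Bauer, D. Bernard and K. Kyt\"ol\"a. Multiple Schramm--Loewner evolutions and statistical mechanics martingales. \emph{J. Stat. Phys.} 120 (2005).

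\bibitem{BDH} S. Benoist, H. Duminil-Copin and C. Hongler. Conformal invariance of crossing probabilities for the Ising model with free boundary conditions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).

\bibitem{CDH} D. Chelkak, H. Duminil-Copin and C. Hongler. Crossing probabilities in topological rectangles for the critical planar FK-Ising model. \emph{Electron. J. Probab.} 21 (2016).

\bibitem{CDCHKS} D. Chelkak, H. Duminil-Copin, C. Hongler, A. Kemppainen and S. Smirnov. Convergence of Ising interfaces to Schramm's SLE curves. \emph{C. R. Math. Acad. Sci. Paris} 352 (2014).

\bibitem{DSS} J. Ding, J. Song and R. Sun. A new correlation inequality for Ising models with external fields. \emph{Probab. Theory Related Fields} 186 (2023).

\bibitem{FWY} Y. Feng, H. Wu and L. Yang. Multiple Ising interfaces in annulus and $2N$-sided radial SLE. \emph{Int. Math. Res. Not.} (2024). arXiv:2302.08124.

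\bibitem{GMM} L. Gassmann, I. Manolescu and M. Mohanarangan. Generic arm separation for planar percolation models. arXiv:2611.26458.

\bibitem{HL} V. O. Healey and G. F. Lawler. $N$-sided radial Schramm--Loewner evolution. \emph{Probab. Theory Related Fields} 181 (2021).

\bibitem{Iz15} K. Izyurov. Smirnov's observable for free boundary conditions, interfaces and crossing probabilities. \emph{Comm. Math. Phys.} 337 (2015). arXiv:1404.0239.

\bibitem{Iz17} K. Izyurov. Critical Ising interfaces in multiply-connected domains. \emph{Probab. Theory Related Fields} 167 (2017).

\bibitem{Liu} M. Liu. Critical Ising model, multiple $\SLE_\kappa(\frac{\kappa-6}2,\frac{\kappa-6}2)$ and $\beta$-Jacobi ensemble. arXiv:2504.14595.

\bibitem{PW} E. Peltola and H. Wu. Crossing probabilities of multiple Ising interfaces. \emph{Ann. Appl. Probab.} 33 (2023).

\bibitem{ScW} O. Schramm and D. B. Wilson. SLE coordinate changes. \emph{New York J. Math.} 11 (2005).

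\bibitem{SmW} S. Smirnov and W. Werner. Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.} 8 (2001).

\bibitem{Wu} H. Wu. Alternating arm exponents for the critical planar Ising model. \emph{Ann. Probab.} 46 (2018). arXiv:1605.00985.

\bibitem{WZ} H. Wu and D. Zhan. Boundary arm exponents for SLE. \emph{Electron. J. Probab.} 22 (2017).

\end{thebibliography}
\end{document}
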